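# Bank Runs and Rationalizability: When the Prior Does Not Wash Out

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper examines whether the unique equilibrium of the Goldstein–Pauzner bank-run model survives, for small noise, when their uniform prior is replaced by an arbitrary smooth one. In general it does not. We first bound the share of depositors who run by iterated rationalization. As the noise vanishes, running is forced below the familiar threshold $\theta^*$, but waiting is forced only above a second threshold $\theta^{**}>\theta^*$. We then find a function $h$, determined by payoffs alone, that decides what happens in between. If the product of $h$ and the prior density has positive derivative throughout $[\theta^*,\theta^{**}]$, the equilibrium is unique for small noise. If the derivative is negative anywhere, the number of equilibria grows without bound, and the expected size of a run is indeterminate even in the limit. Suitable normal priors produce bank failures with non-vanishing probability in any subinterval of $(\theta^*,\theta^{**})$. Hence the rationalizable bounds on failure cannot be improved without restricting the prior.

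## 1. Introduction

The model of Goldstein and Pauzner [5] has become the standard way to assign a probability to a bank run. It adds slightly noisy private signals to the economy of Diamond and Dybvig [3] and obtains a unique equilibrium, in which depositors run exactly when their signals fall below a threshold. As the noise vanishes, the threshold converges to a state $\theta^*$ given by a simple formula. That formula underlies a large literature on deposit contracts, contagion, and regulation.

One assumption of the theorem is easy to overlook: the state is uniformly distributed. In global games with strategic complementarities, this is harmless. Precise signals swamp any fixed smooth prior, and the limit is the same for all such priors (Carlsson and van Damme [2], Frankel, Morris, and Pauzner [4], Morris and Shin [9]). A bank run, however, has only *one-sided* complementarities. Once the bank is insolvent, each additional withdrawal reduces the gain from withdrawing. Morris and Shin [9, Section 2.2] obtain uniqueness among threshold strategies under a single-crossing condition, and leave open how far the exclusion of other equilibria extends beyond the uniform specification of [5]. To our knowledge, it has remained unknown whether the bank-run game with a general prior has a unique equilibrium for small noise, or even a unique limit outcome. Relabeling states by their quantiles does not help, since it makes the size of the noise depend on the state.

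This paper answers both questions with the method that Liu and Maccheroni [8] developed for quantal response equilibrium, building on Battigalli and Siniscalchi [1]. When the distribution of private shocks is transparent, the types whose actions have already been determined place bounds on aggregate behavior. The most extreme belief within those bounds determines the actions of further types, and the process repeats. One then asks, for each action, whether the limiting bound can be completed to an equilibrium by a fixed-point argument.

In the bank-run game, the two actions behave differently. Theorem 1 shows that running is forced below $\theta^*$, whereas waiting is forced only above a larger state $\theta^{**}$. The belief that stops the second iteration is generated by a short *band* of signals at which depositors run. Whether such bands occur in equilibrium depends on the prior. Theorem 2 gives a criterion, sharp up to a knife-edge case, that separates uniqueness from multiplicity persisting in the limit. Under some priors, even the threshold below which everyone runs stays away from $\theta^*$. Theorem 3 shows that the bound $\theta^{**}$ is tight across priors.

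This multiplicity differs from the familiar one caused by public information that is precise relative to private information (Hellwig [6]). That multiplicity disappears when the prior is fixed and the noise vanishes, which is the limit studied here. Our construction also differs from that of Weinstein and Yildiz [13], since we retain a common prior and additive noise. Nonmonotone equilibria have been found in other games, arising from congestion (Karp, Lee, and Mason [7]) and from information aggregation (Shadmehr and Bernhardt [12]). Two further ideas are borrowed. The comparison of the two edges of the highest band is due to Goldstein and Pauzner, and we refine it to first order in the noise. Our chains of bands resemble the clustered transition layers of inhomogeneous bistable equations (Nakashima [10]), although we use no result from that literature.

Section 2 presents the model and the rationalizable bounds. Section 3 gives the criterion for uniqueness. Section 4 describes the additional equilibria, and Section 5 concludes. Proofs are collected in Appendix A. Appendix B shows that multiplicity also arises with normal noise.

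## 2. Bank runs and epistemic conditions

### 2.1. The bank-run game

Each of a continuum of depositors either runs or waits. The state $\theta\in\mathbb R$ has a positive, continuously differentiable density $\varphi$. Each depositor observes $x=\theta+\sigma\varepsilon$, where the shocks $\varepsilon$ are independent and, as in [5], uniform on $[-\frac12,\frac12]$. If a share $n$ runs, the gain from waiting rather than running is $v(\theta,n)$. We assume that there are $\underline\theta<\bar\theta$ and $\hat n\in(0,1)$ with the following properties.

- **(A1)** For $\theta\le\bar\theta$, $v(\theta,n)=p(\theta)A(n)-B(n)$, where $A$ and $B$ are continuous. On $[0,\hat n]$, $A$ is strictly decreasing and $B=1$. On $[\hat n,1]$, $A=0$ and $B$ is positive and strictly decreasing.
- **(A2)** The function $p$ is positive and $C^1$, with $p'>0$ and $p(\underline\theta)A(0)<1<p(\bar\theta)\int_0^1A$.
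- **(A3)** For $\theta>\bar\theta$, $v$ is bounded, measurable, and positive, and $v(\theta,n)\ge v(\bar\theta,n)$.

The bank *fails* when $n\ge\hat n$. To obtain the payoffs of [5], let $d>1$ be the payment promised on early withdrawal, $R$ the long-run return, and $\lambda<1/d$ the share of impatient depositors. With total withdrawals $t=\lambda+(1-\lambda)n$ and increasing utility $u$ with $u(0)=0$,

$$A(n)=\frac{u\big(R(1-dt)/(1-t)\big)}{u(d)}\ \text{ for }t\le\frac1d,\qquad B(n)=\min\Big\{1,\frac1{dt}\Big\}.$$

Assumption (A3) supplies the usual region in which waiting is dominant.

A *strategy* is a measurable function $s:\mathbb R\to[0,1]$ giving the probability of running at each signal. Write $V=\varphi v$, and define

$$n_s(\theta)=\frac1\sigma\int_{\theta-\sigma/2}^{\theta+\sigma/2}s(x)\,dx,\qquad D_s(x)=\frac1\sigma\int_{x-\sigma/2}^{x+\sigma/2}V(\theta,n_s(\theta))\,d\theta .$$

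Thus $n_s$ is the share that runs, and $D_s(x)$ is a positive multiple of the expected gain from waiting at signal $x$. We call $[x-\sigma/2,x+\sigma/2]$ the *window* of $x$.

**Definition 1.** A strategy $s$ is an **equilibrium** if $s(x)=1$ whenever $D_s(x)<0$ and $s(x)=0$ whenever $D_s(x)>0$. It is a **threshold equilibrium** if, in addition, it runs below some signal and waits above it.

Equilibria that agree almost everywhere are identified. Let $L(\theta)=\int_0^1v(\theta,u)\,du$, and define $\theta^*$ and $\theta^{**}$ by

$$p(\theta^*)\int_0^1A=\int_0^1B,\qquad p(\theta^{**})\int_0^1A=1 .$$

Then $L(\theta^*)=0$ and $\underline\theta<\theta^*<\theta^{**}<\bar\theta$. The following fact is standard.

**Proposition 1.** *For all small $\sigma$, there is exactly one threshold equilibrium $s^*$. Its threshold $c_\sigma$ converges to $\theta^*$ as $\sigma\to0$.*

### 2.2. Rationalizability

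Assume rationality, common belief in rationality, and transparency of the distributions of the state and the shocks. The behavioral consequences are given by the following procedure.

**Definition 2.** Let $S^0$ be the set of all strategies. Let $S^{k+1}$ consist of the strategies $s\in S^k$ such that, for every $x$:

1. if $s(x)>0$, then $D_{s'}(x)\le0$ for some $s'\in S^k$;
2. if $s(x)<1$, then $D_{s'}(x)\ge0$ for some $s'\in S^k$.

A strategy is **rationalizable** if it belongs to every $S^k$.

Allowing beliefs that mix over $S^k$ would change nothing, because there are only two actions. Every equilibrium is rationalizable.

**Theorem 1.** *Fix $\delta>0$. The following statements hold for all small $\sigma$.*

*(a) Every rationalizable $s$ has $D_s(x)<0$ and $s(x)=1$ for $x<\theta^*-\delta$. It has $D_s(x)>0$ and $s(x)=0$ for $x>\theta^{**}+\delta$.*

*(b) At each $x\in(\theta^*+\delta,\theta^{**}-\delta)$, each action is taken by some rationalizable strategy.*

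Unlike a global game with full complementarities, the bank-run game therefore fails to be dominance solvable even in the limit.

### 2.3. Bands and an example

A *band of width $a$* is an interval of signals of length $\sigma a$ at which depositors run. Suppose that $a\le1$ and that nobody else runs nearby. As the state increases, the share running rises linearly from $0$ to $a$, stays at $a$ over an interval of length $\sigma(1-a)$, and falls linearly to $0$. Hold the payoff function fixed at $v(\theta,\cdot)$, and put $\Phi(\theta,a)=\int_0^av(\theta,u)\,du$. A depositor at either edge of the band gains

$$G(\theta,a)=\int_0^1v(\theta,\min\{u,a\})\,du=\Phi(\theta,a)+(1-a)v(\theta,a)$$

from waiting. The two thresholds solve $G(\theta^*,1)=0$ and $G(\theta^{**},\hat n)=0$. A band of width $\hat n$, just large enough to break the bank, generates the worst belief that a depositor can hold when all higher types wait.

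For $\theta\in[\theta^*,\theta^{**}]$, the function $G(\theta,\cdot)$ vanishes exactly at two widths $\alpha_-(\theta)\le\hat n\le\alpha_+(\theta)$, which coincide only at $\theta^{**}$ (Lemma 1). Define

$$H(\theta,a)=\int_0^aG(\theta,u)\,du,\qquad h(\theta)=H(\theta,\alpha_-(\theta))=\max_{0\le a\le\hat n}H(\theta,a).$$

**Example 1.** Let $A(n)=\max\{1-2n,0\}$ and $B(n)=\min\{1,1/(2n)\}$. Let $p(\theta)=\theta$ on $[\underline\theta,\bar\theta]=[\frac12,5]$. Then $\theta^*=2+2\ln2\approx3.39$ and $\theta^{**}=4$. For $a\le\frac12$, we have $G(\theta,a)=\theta(1-a)^2-1$. Hence

$$\alpha_-(\theta)=1-\theta^{-1/2},\qquad h(\theta)=\tfrac13\theta-1+\tfrac23\theta^{-1/2}.\qquad\blacktriangle$$

## 3. When the threshold equilibrium is unique

Theorem 1 confines the question of uniqueness to $[\theta^*,\theta^{**}]$. A heuristic example shows how the prior enters there.

**Example 2.** Consider an isolated band $(\ell,r)$ of width $a\le1$. Both edges must be indifferent. At leading order this requires $G(\ell,a)=0$, which fixes the width but leaves the location free. The location is fixed by the difference between the two indifference conditions:

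$$D_s(r)-D_s(\ell)=\int_0^a\Big[V\big(r+\tfrac\sigma2-\sigma z,\,z\big)-V\big(\ell-\tfrac\sigma2+\sigma z,\,z\big)\Big]dz=\sigma E(\ell,a)+o(\sigma).\tag{1}$$

Here

$$E(\theta,a)=\int_0^a(1+a-2z)V_\theta(\theta,z)\,dz=\frac{\partial}{\partial\theta}\big[\varphi(\theta)H(\theta,a)\big].$$

The effect of the prior on beliefs is of order $\sigma$. But so is the difference in fundamentals between the two edges, so neither effect is negligible relative to the other. With a locally constant prior, $E>0$ and the band cannot be sustained. With a sufficiently decreasing prior, $E$ can vanish or become negative. $\blacktriangle$

The narrow bands turn out to be decisive, and $E(\theta,\alpha_-(\theta))=(\varphi h)'(\theta)$.

**Theorem 2.**

*(a) If $(\varphi h)'>0$ on $[\theta^*,\theta^{**}]$, then $s^*$ is the unique equilibrium for all small $\sigma$.*

*(b) If $(\varphi h)'<0$ at some point of $[\theta^*,\theta^{**}]$, there are $\eta,q>0$ such that the following holds for all small $\sigma$. For every integer $1\le N\le\eta/\sigma$, there is an equilibrium that runs on a half-line $(-\infty,c)$ and on exactly $N$ further bands. For $N=\lfloor\eta/\sigma\rfloor$, its expected share of runners exceeds that of $s^*$ by at least $q$.*

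*(c) If $(\varphi h)'(\theta^*)<0$, the last equilibrium can be chosen with $c\ge\theta^*+q$.*

Since $h$ and $h'$ are positive, part (a) covers every prior whose density is nondecreasing on $[\theta^*,\theta^{**}]$. It also covers densities that decrease there at a proportional rate below $h'/h$. Part (b) shows that this rate cannot be raised. In case (c), everyone runs throughout a fixed interval of states in which the usual formula predicts that nobody does.

**Example 1 (continued).** With $y=\sqrt\theta$,

$$\frac{h'(\theta)}{h(\theta)}=\frac{y^2+y+1}{y^2(y^2+y-2)}.$$

This ratio is decreasing and equals $7/16$ at $\theta=4$. Let the prior be normal with mean $\mu$ and variance $\tau^2$. For small noise, the equilibrium is unique if $\mu>4-\frac7{16}\tau^2$. Multiplicity persists in the limit if $\mu<4-\frac7{16}\tau^2$. In particular, it persists under the prior with mean $\theta^*$ and variance $1$. $\blacktriangle$

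## 4. Chains of bands and tightness of the upper bound

A single band affects an event of probability $O(\sigma)$. To change the limit outcome, we need of order $1/\sigma$ bands, and these cannot all lie at a zero of $E$. What sustains them is their interaction. When two bands are less than $\sigma$ apart, each makes running more attractive at the facing edge of the other. Suitable gaps allow this effect to offset (1) along an entire chain.

**Proposition 2.** *Let $\theta^*\le\theta_1<\theta_2<\theta^{**}$, and suppose that one of the following conditions holds.*

- ***(C1)*** *$\theta_1=\theta^*$ and $E(\theta_2,\alpha_-(\theta_2))<0$.*
- ***(C2)*** *$\theta_1>\theta^*$ and $E(\theta_1,\alpha_+(\theta_1))>0>E(\theta_2,\alpha_+(\theta_2))$.*

*For every small $\delta>0$, there is $\eta>0$ such that, for all small $\sigma$ and all $1\le N\le\eta/\sigma$, some equilibrium runs exactly on a half-line $(-\infty,c)$ and on $N$ separate bands in $[\theta_1-\delta,\theta_2+2\delta]$. Moreover, $c\ge c_\sigma$. The widths are bounded below by a positive constant under (C1), and lie in $[\hat n,1]$ under (C2).*

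Condition (C1) yields parts (b) and (c) of Theorem 2. Under (C2), every band is wide enough to break the bank, which gives the next result.

**Theorem 3.** *For every nonempty open interval $U\subset(\theta^*,\theta^{**})$, there are a normal prior and $q>0$ with the following property. For all small $\sigma$, there is an equilibrium in which, with probability at least $q$, the state lies in $U$ and the bank fails.*

By Theorem 1, in the limit the bank fails below $\theta^*$ and survives above $\theta^{**}$, whatever the prior and the equilibrium. Proposition 1 and Theorem 3 show that neither threshold can be improved.

## 5. Concluding remarks

The threshold $\theta^*$ is a lower bound on bank fragility under every smooth prior. It is the exact limiting prediction when $\varphi h$ has positive derivative on $[\theta^*,\theta^{**}]$, and other limits arise when that derivative is negative somewhere. An analyst who does not wish to restrict the prior should report both thresholds. For the deposit contract of Section 2.1 with $\lambda=0$, they satisfy

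$$\frac{p(\theta^{**})}{p(\theta^*)}=\frac{d}{1+\ln d}.$$

The criterion also gives public information a role that precise private signals do not remove. Bad news can place the critical states on the falling side of the prior density and thereby restore self-fulfilling runs.

Two matters are not resolved here. We do not classify the knife-edge case in which the minimum of $(\varphi h)'$ is zero. For normal noise, we prove that multiplicity can occur at every small noise level, but we give neither a sharp criterion nor a non-vanishing effect on the probability of failure.

## Appendix A. Proofs

The functions $V$ and $V_\theta$ are uniformly continuous on compact subsets of $(-\infty,\bar\theta]\times[0,1]$. Error terms are uniform on such sets, and $C$ denotes a positive constant. Assumptions (A1)–(A3) imply that $v$ is nondecreasing in $\theta$, that $v(\theta^*,0)>0$, and that

$$v(\theta,n)\ge0,\quad\theta'>\theta,\quad n'\le n\quad\Longrightarrow\quad v(\theta',n')>0.\tag{2}$$

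**Lemma 1.** *Let $\theta\in[\theta^*,\theta^{**}]$.*

*(a) $\Phi(\theta,u)>0$ for $0<u<1$, and $\Phi(\theta,u)/u$ is strictly decreasing on $(0,1]$.*

*(b) $G(\theta,\cdot)$ is strictly decreasing on $[0,\hat n]$ and strictly increasing on $[\hat n,1]$. It has exactly one zero in each interval. These zeros $\alpha_\pm(\theta)$ are positive and continuous in $\theta$.*

*(c) $H$ and $H_\theta$ are positive for $0<a\le1$, and $(\varphi h)'(\theta)=E(\theta,\alpha_-(\theta))$. If this number is positive, so is $E(\theta,\alpha_+(\theta))$.*

*Proof.* (a) The function $\Phi(\theta,\cdot)$ is strictly concave on $[0,\hat n]$ and strictly decreasing on $[\hat n,1]$. Its values at $0$ and $1$ are $0$ and $L(\theta)\ge0$. Both claims follow.

(b) Monotonicity follows from the integral formula for $G$. Also, $G(\theta,0)>0$ and $G(\theta,\hat n)\le0\le G(\theta,1)$.

(c) We have $H(\theta,a)=2\int_0^a\Phi(\theta,u)\,du+(1-a)\Phi(\theta,a)>0$. Since $G_\theta>0$, the function $H_\theta$ is positive and increasing in $a$. The envelope theorem gives the formula for $(\varphi h)'$. Finally, $G\le0$ between $\alpha_-$ and $\alpha_+$, so $H(\theta,\alpha_+)\le H(\theta,\alpha_-)$. Thus $E/(\varphi H)=\varphi'/\varphi+H_\theta/H$ is at least as large at $\alpha_+$ as at $\alpha_-$. $\square$

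The next lemma bounds the effect of additional runners. For $\theta\le\bar\theta$, put

$$M(\theta,b)=\max_{b\le u\le1}v(\theta,u),\qquad K(\theta,b)=\Phi(\theta,b)-bM(\theta,b).$$

Both functions are continuous.

**Lemma 2.** *Let $0<k\le1$. Let $m:[0,k]\to[0,1]$ be nondecreasing, with $m(z)-z$ nonnegative and nonincreasing. Then*

$$\int_0^k\big[v(\theta,z)-v(\theta,m(z))\big]dz\ \ge\ K\big(\theta,\min\{k,m(0)\}\big).$$

*Moreover, $K(\theta,b)\ge0$ if $v(\theta,b)\ge0$, and $K(\theta,b)>0$ if $b>0$ and $\theta\in[\theta^*,\theta^{**}]$.*

*Proof.* Suppress $\theta$ and put $b=m(0)$. If $b\ge k$, use $v(m(z))\le M(k)$. If $b<k$, note that $m$ is Lipschitz with $0\le m'\le1$. Hence

$$\int_0^kv(m)=\int_0^kv(m)m'+\int_0^kv(m)(1-m')\le\int_b^{m(k)}v+\big(k-m(k)+b\big)M(b)\le\int_b^kv+bM(b).$$

This proves the inequality. If $v(b)\ge0$, then $b<\hat n$ and $M(b)=v(b)$. So $K(b)\ge0$, strictly when $b>0$. If $v(b)<0$ and $\theta\in[\theta^*,\theta^{**}]$, then $M(b)<0\le\Phi(b)$, so $K(b)>0$. $\square$

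We call the game with $\sigma=1$ and $V(\cdot,n)\equiv v(\theta,n)$ the game *frozen at $\theta$*. In that game, a depositor at distance $z\in[0,a]$ from an edge, inside an isolated band of width $a\le1$, gains

$$G(\theta,a)+\Phi(\theta,a)-\Phi(\theta,z)-\Phi(\theta,a-z)\tag{3}$$

from waiting. Indeed, the integral of $v$ over all states affected by the band is $G(\theta,a)+\Phi(\theta,a)$, and her window omits end pieces of lengths $z$ and $a-z$. For $\theta\in[\theta^*,\theta^{**}]$, Lemma 1(a) shows that (3) is at most $G(\theta,a)$, strictly so when $0<z<a$.

**Lemma 3.** *Freeze the game at $\theta\in[\theta^*,\theta^{**}]$. Suppose that $s$ runs on bands separated by gaps of length at least $1$, each with a width $a\le1$ satisfying $G(\theta,a)=0$. If $\theta=\theta^*$, allow also a lower half-line separated in the same way. Then $D_s<0$ inside these intervals and $D_s>0$ outside their closures. At each edge, $D_s=0$ and $D_s'\ne0$.*

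*Proof.* Suppress $\theta$, and set $a=1$ for the half-line. Distinct intervals affect disjoint open sets of states. Also, $v(a)<0$: for $a<1$, this follows from $(1-a)v(a)=-\Phi(a)$, and $v(1)<0$ by (A1). At an edge, $D_s=G(a)=0$ and $D_s'=\pm(v(0)-v(a))\ne0$.

Inside a band, the claim follows from (3). At depth $z<1$ inside the half-line, the gain is $-\Phi(z)+zv(1)<0$. At greater depth it is $v(1)<0$.

Now take a signal outside the closures. Its window meets the states affected by at most two intervals, each in an end piece of length $\zeta<1$. Such a piece contributes $\int_0^\zeta v(\min\{u,a\})\,du$. This equals $\Phi(\zeta)>0$ if $0<\zeta\le a$, and $-(1-\zeta)v(a)>0$ if $\zeta>a$. On the rest of the window, the integrand is $v(0)>0$. $\square$

**Proof of Proposition 1.** Under the strategy with threshold $c$, the marginal depositor gains

$$W_\sigma(c)=\int_0^1V\big(c+\tfrac\sigma2-\sigma z,\,z\big)\,dz .$$

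Dominance confines the zeros of $W_\sigma$ to a compact interval. On that interval, $\varphi$ varies by $O(\sigma)$ over a window. Monotonicity of $v$ in $\theta$ therefore forces all zeros to approach $\theta^*$. Near $\theta^*$, $W_\sigma$ converges in $C^1$ to $\varphi L$, which vanishes at $\theta^*$ with positive derivative. So $W_\sigma$ has a unique zero $c_\sigma$, and it changes sign there from negative to positive.

Under the threshold $c_\sigma$, (2) shows that $V(\theta,n_s(\theta))$ changes sign once, from negative to positive. The change occurs inside the window of $c_\sigma$. Moving the window up adds positive states and removes negative ones, until only positive states remain. Hence $D_s>0$ above $c_\sigma$. Similarly, $D_s<0$ below it. $\square$

**Proof of Theorem 1.** We may take $\delta$ small and $\sigma<1$.

(a) Let $c\in[\underline\theta-1,\theta^*-\delta]$, and suppose that $s=1$ on $(-\infty,c)$. The function $m(z)=n_s(c+\frac\sigma2-\sigma z)$ satisfies the hypotheses of Lemma 2 with $k=1$. With $b=m(0)$ and $\theta'=\theta^*-\delta/2$, we obtain

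$$\int_0^1v(\theta',m(z))\,dz\le L(\theta')-K(\theta',b)=\int_b^1v(\theta',u)\,du+bM(\theta',b).$$

If $v(\theta',b)\ge0$, this bound is negative because $L(\theta')<0\le K(\theta',b)$. Otherwise it is negative because $v(\theta',\cdot)<0$ on $[b,1]$. By continuity in $b$, it is bounded away from zero.

For small $\sigma$, all states in the window of $c$ lie below $\theta'$. Hence $D_s(c)\le-\gamma$ for some $\gamma>0$ independent of $c$, $s$, and $\sigma$. Since $D_s$ is $(C/\sigma)$-Lipschitz, it is negative on $[c,c+\rho\sigma]$ for a fixed $\rho>0$.

Suppose that $D_s<0$ on $(-\infty,c)$ for all $s\in S^k$. Then every $s\in S^{k+1}$ runs on $(-\infty,c)$, and so has $D_s<0$ on $(-\infty,c+\rho\sigma)$. Dominance starts this induction at $c=\underline\theta-1$. It passes $\theta^*-\delta$ in finitely many steps.

For the other bound, let $c\in[\theta^{**}+\delta,\bar\theta+1]$, and suppose that $s=0$ on $(c,\infty)$. Now $m(z)\le z$. With $\theta''=\theta^{**}+\delta/2$,

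$$\int_0^1v(\theta'',m(z))\,dz\ge\int_0^1v(\theta'',\min\{z,\hat n\})\,dz=G(\theta'',\hat n)>0 .$$

The same induction runs downward from $\bar\theta+1$.

(b) For small $\sigma$, the equilibrium $s^*$ waits at $x$. Let $s$ be obtained from $s^*$ by running also on $[x,x+\sigma\hat n]$. By (3), every signal in this band has $D_s\le\varphi(x)G(x,\hat n)+O(\sigma)<0$. Thus every action prescribed by $s$ is a best response to $s$ or to $s^*$. By induction, both strategies belong to every $S^k$. $\square$

**Proof of Theorem 2(a).** Let $s$ be an equilibrium, and write $D=D_s$ and $g(\theta)=V(\theta,n_s(\theta))$. Let $y$ be the essential supremum of $\{s>0\}$. By Theorem 1, its distance from $[\theta^*,\theta^{**}]$ tends to zero with $\sigma$. Continuity gives $D(y)=0$.

*Step 1: the highest runners form an interval.* On the window of $y$, the share $n_s$ is nonincreasing and ends at zero. By (2), the equality $D(y)=0$ forces $g(y-\sigma/2)<0$. Therefore

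$$\sigma D'(y)=g(y+\tfrac\sigma2)-g(y-\tfrac\sigma2)\ge V(y+\tfrac\sigma2,0),$$

which is bounded away from zero. Since $n_s$ is $(1/\sigma)$-Lipschitz, there is $a_0>0$, independent of $s$ and $\sigma$, such that $D'>0$ on $[y-a_0\sigma,y]$.

If $D<0$ on all of $(-\infty,y)$, then $s=s^*$ by Proposition 1. Otherwise, let $x$ be the largest zero of $D$ below $y$. Then $s=1$ on $(x,y)$, and $a=(y-x)/\sigma\ge a_0$. Suppose that this second case occurs along a sequence $\sigma\to0$.

*Step 2: comparison of the two edges.* Put

$$k=\min\{a,1\},\qquad\theta_z=x-\tfrac\sigma2+\sigma z,\qquad e(z)=\frac1\sigma\int_{x-\sigma(1-z)}^xs,\qquad b=e(0).$$

Cancel the common part, if any, of the windows of $x$ and $y$. This gives $0=D(y)-D(x)=P+Q$, where

$$P=\int_0^k\big[V(y+\tfrac\sigma2-\sigma z,z)-V(\theta_z,z)\big]dz,\qquad Q=\int_0^k\big[V(\theta_z,z)-V(\theta_z,z+e(z))\big]dz .$$

Let $\omega$ be a bounded modulus of continuity of $V_\theta$ in its second argument. Replacing $\theta_z$ by $x$ changes $Q$ by at most $\sigma\omega(b)$. Lemma 2, applied to $m(z)=z+e(z)$, yields

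$$Q\ge\varphi(x)K\big(x,\min\{k,b\}\big)-\sigma\omega(b).\tag{4}$$

Pass to a subsequence on which $y\to\theta\in[\theta^*,\theta^{**}]$, the numbers $k$ and $b$ converge, and either $a<1$ throughout or $a\ge1$ throughout.

If $a<1$, then $x\to\theta$. Writing $a_\infty=\lim a$, we have $P=\sigma E(\theta,a_\infty)+o(\sigma)$, as in (1).

If $a\ge1$, then $W_\sigma(y)=D(y)=0$, so $y=c_\sigma$ and $\theta=\theta^*$. Since $x<y$ and $D(x)=0$, Theorem 1 gives $x\to\theta^*$ as well. Expanding $P$ gives

$$P=\sigma\big[E(\theta^*,1)+(a-1)\varphi(\theta^*)L'(\theta^*)+o(a)\big].$$

Since $\alpha_+(\theta^*)=1$, Lemma 1(c) gives $E(\theta^*,1)>0$. So in this case $P/\sigma$ is bounded below by a positive constant.

*Step 3: the contradiction.* In both cases $P\ge-C\sigma$. By (4), $K(x,\min\{k,b\})\le C\sigma$. Since $k$ is bounded away from zero, Lemma 2 forces $b\to0$. Eventually $b<k$ and $v(x,b)>0$, so (4) gives $Q\ge-o(\sigma)$. This contradicts $P+Q=0$ when $a\ge1$.

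When $a<1$, runners below $x$ contribute at most $b$ to $n_s$ on the window of $y$. Thus $D(y)=0$ implies $G(\theta,a_\infty)=0$, and $a_\infty$ is one of $\alpha_\pm(\theta)$. Lemma 1(c) gives $E(\theta,a_\infty)>0$, again contradicting $P+Q=0$. $\square$

**Proof of Proposition 2.** Put $\psi=\alpha_-$ under (C1) and $\psi=\alpha_+$ under (C2). The definition of $\alpha_-$ extends continuously to states slightly below $\theta^*$. Choose $\delta>0$ small enough that:

- $10\delta<\theta_2-\theta_1$, $\ \theta_2+2\delta<\theta^{**}$, and $v(\theta^*-2\delta,0)>0$;
- $E(\theta,\psi(\theta))<0$ for $|\theta-\theta_2|\le2\delta$;
- under (C2), $3\delta<\theta_1-\theta^*$, and $E(\theta,\psi(\theta))>0$ for $|\theta-\theta_1|\le2\delta$.

Let $J=[\theta_1-\delta,\theta_2+2\delta]$. Under (C1), choose $\underline a>0$ with $G(\cdot,\underline a)>0$ on $J$, and put $I=[\underline a,\hat n]$. Under (C2), put $I=[\hat n,1]$. For $\theta\in J$, the function $G(\theta,\cdot)$ is strictly monotone on $I$, has opposite nonzero signs at its ends, and vanishes at $\psi(\theta)$.

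We will choose $\beta\in(0,\min I)$ small, then $\eta\in(0,\delta/2)$ small, and finally $\sigma$ small. Constants $C$ do not depend on $\beta$, $\eta$, $\sigma$, or $N$.

*Step 1: the candidate strategies.* Let $\underline b_j=1-\beta$ for every $j$, except that $\underline b_1=(\theta_1-\theta^*)/\sigma$ under (C2). Consider the nonempty compact convex set $X$ of triples $(c,a,b)$ satisfying

$$|c-\theta^*|\le\delta,\qquad a\in I^N,\qquad b_j\ge\underline b_j\ \ (1\le j\le N),\qquad\sigma\sum_jb_j\le\theta_2-\theta^* .$$

Put $r_0=c$, $\ell_j=r_{j-1}+\sigma b_j$, and $r_j=\ell_j+\sigma a_j$. Let $s$ run on $(-\infty,c)$ and on the bands $(\ell_j,r_j)$, all of which lie in $J$. Write $D=D_s$.

*Step 2: payoffs at the edges.* Put $\beta_j=\max\{1-b_j,0\}\le\beta$. The sets of states affected by two neighboring intervals overlap only when $\beta_j>0$. The overlap is then

$$O_j=[\ell_j-\tfrac\sigma2,\ r_{j-1}+\tfrac\sigma2],$$

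and $n_s=\beta_j$ on it. Because all widths exceed $\beta$, there are no other overlaps. For the same reason, $\ell_j$ and $r_{j-1}$ are the only edges whose windows meet the interior of $O_j$, and both windows contain it.

Let $D_j$ be the gain function when only the $j$th interval runs, with $j=0$ for the half-line. Then

$$D(\ell_j)=D_j(\ell_j)-\kappa_j,\qquad D(r_{j-1})=D_{j-1}(r_{j-1})-\kappa_j',$$

where

$$\kappa_j=\int_0^{\beta_j}\big[V(\ell_j-\tfrac\sigma2+\sigma u,\,u)-V(\ell_j-\tfrac\sigma2+\sigma u,\,\beta_j)\big]du .$$

The number $\kappa_j'$ is given by the same formula with state $r_{j-1}+\frac\sigma2-\sigma u$. Put $\kappa_{N+1}=\kappa_{N+1}'=0$. Since $v$ is strictly decreasing in $n$ on $[0,\beta]$, we have

$$0\le\kappa_j,\kappa_j'\le C\beta,\qquad|\kappa_j-\kappa_j'|\le C\sigma\beta .$$

Moreover, $\kappa_j=0$ if $b_j\ge1$. If $b_j=1-\beta$, then $\kappa_j\ge\underline\kappa$, where $\underline\kappa>0$ may depend on $\beta$ but not on $\eta$, $\sigma$, or $N$. It follows that

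$$D(c)=\varphi(c)L(c)+O(\beta+\sigma),\qquad D(r_j)=\varphi(\ell_j)G(\ell_j,a_j)+O(\beta+\sigma).\tag{5}$$

By (1), we can write $D(r_j)-D(\ell_j)=\sigma E_j+\kappa_j-\kappa_{j+1}$, where $|E_j-E(\ell_j,a_j)|\le C\beta+o(1)$ as $\sigma\to0$. Summing gives

$$T_j:=\sum_{i\ge j}\big[D(r_i)-D(\ell_i)\big]=\kappa_j+\sigma\sum_{i\ge j}E_i .\tag{6}$$

*Step 3: a fixed point.* Map $(c,a,b)$ to the Euclidean projection on $X$ of

$$\Big(c-D(c),\ \ \big(a_j\pm D(r_j)\big)_j,\ \ \big(b_j+T_j\big)_j\Big),$$

with the plus sign under (C1) and the minus sign under (C2). This map is continuous, so Brouwer's theorem gives a fixed point.

For small $\beta$ and $\sigma$, (5) prevents $c$ and each $a_j$ from lying at an end of its interval. Hence $D(c)=0$ and $D(r_j)=0$ for all $j$. By (5) again, $a_j-\psi(\ell_j)\to0$ uniformly as $\beta,\sigma\to0$, and therefore

$$E_j-E(\ell_j,\psi(\ell_j))\to0\quad\text{uniformly}.\tag{7}$$

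We can thus ensure that $E_j<0$ for bands within $2\delta$ of $\theta_2$. Under (C2), we can also ensure that $E_j>0$ for bands within $2\delta$ of $\theta_1$.

For the gaps, the fixed-point condition provides a multiplier $\mu\ge0$ such that $T_j\le\mu$ for all $j$, with equality if $b_j>\underline b_j$. The multiplier is zero unless $\sigma\sum_jb_j=\theta_2-\theta^*$.

*Step 4: no constraint binds.* Suppose that $\sigma\sum_jb_j=\theta_2-\theta^*$. Then $r_N\ge\theta_2-\delta$. Since $\sigma N\le\eta$, some index has $b_j>\max\{1,\underline b_j\}$. Take the largest such $j$. All later gaps are at most $1$, so $r_N-\ell_j\le2\eta$. Bands $j,\dots,N$ consequently lie within $2\delta$ of $\theta_2$. Since $\kappa_j=0$, (6) gives $T_j<0$, contradicting $T_j=\mu\ge0$.

Hence $\mu=0$. If $b_j=1-\beta$, then (6) gives $T_j\ge\underline\kappa-C\eta$. This is positive for small $\eta$, contradicting $T_j\le0$. Thus $T_j=0$ for every $j$, except possibly when (C2) holds, $j=1$, and $b_1=\underline b_1$.

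In that remaining case, $\ell_1\le\theta_1+\delta$ and $\kappa_1=0$. Let $k\ge2$ be the first index with $b_k\ge1$. If there is none, put $k=N+1$ and $T_{N+1}=0$. Bands $1,\dots,k-1$ lie within $2\delta$ of $\theta_1$, and $T_k=\kappa_k=0$. Therefore $T_1=\sigma\sum_{i<k}E_i>0$, another contradiction.

All the $T_j$ vanish, so $D=0$ at every edge. In particular, $W_\sigma(c)=\kappa_1'\ge0$, which gives $c\ge c_\sigma$.

*Step 5: all other signals.* We claim that, once $\beta$ and $\sigma$ are small, any point of $X$ with $D=0$ at every edge defines an equilibrium.

If $x\le c-\sigma$, then $n_s=1$ on the window of $x$, so $D(x)<0$. If $x$ is at distance at least $\sigma$ from all runners, then $n_s=0$ on its window, so $D(x)>0$. Every other signal lies within $\sigma$ of an edge.

If the claim fails, there is a sequence with $\beta,\sigma\to0$ and a signal with the wrong sign within $\sigma$ of some edge $y$. By (5), $c\to\theta^*$. Along a subsequence, therefore, $y\to\theta\in[\theta^*,\theta^{**}]$. Rescale signals and states by $t\mapsto(t-y)/\sigma$. Widths and gaps are bounded away from zero, so along a further subsequence the rescaled intervals converge on compact sets. By (5), their limit satisfies the hypotheses of Lemma 3.

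The rescaled shares $n_s$ converge locally uniformly. The derivative of the rescaled gain is the difference of the values of $V$ at the two ends of the window. Hence the rescaled gains converge locally in $C^1$ to $\varphi(\theta)$ times the gain in the frozen game.

By Lemma 3, the limit has the correct strict signs away from the edges and simple zeros at them. The approximating gains vanish at their own edges. So $C^1$ convergence gives the correct signs near the edges, and uniform convergence gives them elsewhere on compact sets. This contradiction proves the claim. $\square$

**Proof of Theorem 2(b) and (c).** By continuity, there is $\theta_2\in(\theta^*,\theta^{**})$ with $(\varphi h)'(\theta_2)<0$. By Lemma 1(c), Proposition 2 applies under (C1). The resulting strategy runs wherever $s^*$ does, and also on bands of total length at least $\sigma N\underline a$. These bands lie in a fixed compact interval, on which $\varphi$ is bounded away from zero. Taking $N=\lfloor\eta/\sigma\rfloor$ proves (b).

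For (c), choose $\theta_2$ close to $\theta^*$ and $\delta$ small, so that $E(\theta,\alpha_-(\theta))<0$ throughout $J$. By (7), we can ensure that $E_j\le-\gamma$ for all $j$ and some fixed $\gamma>0$. From $T_1=0$ and (6), we obtain $\kappa_1\ge\gamma\sigma N$. Hence

$$\varphi(c)L(c)=W_\sigma(c)+O(\sigma)=\kappa_1+O(\sigma)\ge\gamma\eta-O(\sigma).$$

Thus $c-\theta^*$ is bounded below by a positive constant. $\square$

**Proof of Theorem 3.** Choose $\theta_1<\theta_2$ in $U$. For the normal prior with mean $\theta_1$ and variance $\tau^2$,

$$E(\theta,a)=\varphi(\theta)\Big[H_\theta(\theta,a)-\frac{\theta-\theta_1}{\tau^2}H(\theta,a)\Big].$$

By Lemma 1(c), condition (C2) holds when $\tau$ is small. Fix such a prior. Apply Proposition 2 with $N=\lfloor\eta/\sigma\rfloor$ and with $\delta$ small enough that $[\theta_1-\delta,\theta_2+2\delta]\subset U$.

A band of width $a\in[\hat n,1]$ causes failure on an interval of states of length $\sigma(1+a-2\hat n)\ge\sigma(1-\hat n)$. These intervals are disjoint and lie in $U$ for small $\sigma$. Their total length is at least $\eta(1-\hat n)/2$, and the result follows. $\square$

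## Appendix B. Normal noise

Let $\varepsilon$ now be standard normal, with density $f$ and distribution function $F$. Put $f_\sigma(t)=f(t/\sigma)/\sigma$. The definitions become

$$n_s(\theta)=\int s(x)f_\sigma(x-\theta)\,dx,\qquad D_s(x)=\int V(\theta,n_s(\theta))f_\sigma(x-\theta)\,d\theta .$$

We use the rule of signs for Laplace transforms [11, Part V]. Suppose that $g$ is not almost everywhere zero, has $k$ sign changes, and $\int e^{x\theta}g(\theta)\,d\theta$ converges absolutely for all real $x$. Then this integral has at most $k$ real zeros, counted with multiplicity. Since $e^{x^2/(2\sigma^2)}D_s(x)$ is such a transform in $x/\sigma^2$, the number of zeros of $D_s$ is at most the number of sign changes of $V(\theta,n_s(\theta))$.

**Proposition 3.** *Suppose that $A$ is $C^1$ with $A'<0$ on $[0,\hat n]$, and that $B$ is $C^1$ with $B'<0$ on $[\hat n,1]$. There are a normal prior and $\theta_1>\theta^*$ such that, for all small $\sigma$, the game has both a threshold equilibrium and an equilibrium that runs exactly on $(-\infty,c)\cup(\ell,r)$. In the latter, $c<\theta_1\le\ell$, and the bank fails at the state $(\ell+r)/2$.*

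*Proof.* Put $m_a(z)=F(z)-F(z-a)$, and define

$$\tilde G(\theta,a)=\int v(\theta,m_a(z))f(z)\,dz,\qquad\tilde H(\theta,a)=\int\Phi(\theta,m_a(z))\,dz .$$

*Step 1: wide bands.* Choose $z_0$ with $F(z_0)-F(-z_0)>\hat n$. Since $L(\theta^*)=0$,

$$\tilde G(\theta^*,a)=\int\big[v(\theta^*,m_a(z))-v(\theta^*,F(z))\big]f(z)\,dz .$$

On $[z_0,a-z_0]$, we have $m_a>\hat n$, so the bracket is at most $-\gamma F(z-a)$, where $\gamma=\min|B'|>0$. For large $a$, the subinterval $[a/2,a/2+1]$ therefore contributes at most

$$-\gamma F(-a/2)f(a/2+1)=-e^{-a^2/4+O(a)}.$$

Outside $[z_0,a-z_0]$, the bracket is at most $CF(z-a)$. The total contribution there is at most $2CF(z_0-a)=e^{-a^2/2+O(a)}$. Hence $\tilde G(\theta^*,a_1)<0$ for some $a_1>2z_0$.

Choose $\theta^*<\theta_1<\theta_2<\theta^{**}$ with $\tilde G(\cdot,a_1)<0$ on $[\theta_1,\theta_2]$. Since $\tilde G(\cdot,a)\to L$ uniformly there as $a\to\infty$, some $a_2>a_1$ has $\tilde G(\cdot,a_2)>0$ on this interval.

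Both $\tilde H$ and $\tilde H_\theta$ are positive on $[\theta_1,\theta_2]\times[a_1,a_2]$. Take a normal prior with mean $\theta_1$ and small variance. Then $\partial_\theta(\varphi\tilde H)$ is positive at $\theta_1$ and negative at $\theta_2$, for every $a\in[a_1,a_2]$.

*Step 2: indifference.* Fix a small $\delta>0$. Let $s$ run on $(-\infty,c)\cup(\ell,r)$, where $r=\ell+\sigma a$ and

$$(c,\ell,a)\in[\theta^*-\delta,\theta^*+\delta]\times[\theta_1,\theta_2]\times[a_1,a_2].$$

Uniformly on this box,

$$D_s(c)\to\varphi(c)L(c),\qquad D_s(\ell)\to\varphi(\ell)\tilde G(\ell,a),\qquad\frac{D_s(r)-D_s(\ell)}\sigma\to\partial_\theta(\varphi\tilde H)(\ell,a).$$

The first two limits follow by changing variables. For the third, put $\tilde n(\theta)=m_a((\theta-\ell)/\sigma)$. Then

$$D_s(r)-D_s(\ell)=-\int V(\theta,n_s(\theta))\,\tilde n'(\theta)\,d\theta .$$

Restrict the integral to a small fixed neighborhood of $\ell$, and replace $n_s$ by $\tilde n$. Both errors are exponentially small. The chain rule turns the result into $\int\partial_\theta(\varphi\Phi)(\theta,\tilde n(\theta))\,d\theta$, where $\partial_\theta$ is the partial derivative in the first argument, with exponentially small boundary terms. Substituting $\theta=\ell+\sigma z$ gives the limit.

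Each of the three limits has opposite strict signs on the corresponding pair of opposite faces of the box. For small $\sigma$, the Poincaré–Miranda theorem gives a point with $D_s(c)=D_s(\ell)=D_s(r)=0$.

*Step 3: signs.* The function $V(\theta,n_s(\theta))$ is negative below $\theta^*-2\delta$ and positive above $\bar\theta$. In between, it has the sign of $\nu(\theta)-n_s(\theta)$, where $\nu$ solves $p(\theta)A(\nu)=1$. On this interval, $\nu$ is $C^1$ and takes values in a compact subset of $(0,\hat n)$.

The function $m_a$ has a single critical point, at which its value exceeds $\hat n$. Hence any solution of $n_s=\nu$ lies within $O(\sigma)$ of $c$ or on one of the two slopes of the band. At such a solution, $|n_s'|$ is of order $1/\sigma$, while $\nu'$ is bounded. There is therefore exactly one crossing in each of these three places.

By the rule of signs, $c$, $\ell$, and $r$ are the only zeros of $D_s$, and they are simple. Since $D_s(\theta^*-3\delta)<0$ for small $\sigma$, the signs of $D_s$ are those required for an equilibrium. At $(\ell+r)/2$, the share running is at least $m_a(a/2)>\hat n$. The same argument without the band has one sign change and produces the threshold equilibrium. $\square$

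## References

[1] P. Battigalli and M. Siniscalchi. Rationalization and incomplete information. *Advances in Theoretical Economics* 3(1), 2003.

[2] H. Carlsson and E. van Damme. Global games and equilibrium selection. *Econometrica* 61:989–1018, 1993.

[3] D. W. Diamond and P. H. Dybvig. Bank runs, deposit insurance, and liquidity. *Journal of Political Economy* 91:401–419, 1983.

[4] D. M. Frankel, S. Morris, and A. Pauzner. Equilibrium selection in global games with strategic complementarities. *Journal of Economic Theory* 108:1–44, 2003.

[5] I. Goldstein and A. Pauzner. Demand-deposit contracts and the probability of bank runs. *Journal of Finance* 60:1293–1327, 2005.

[6] C. Hellwig. Public information, private information, and the multiplicity of equilibria in coordination games. *Journal of Economic Theory* 107:191–222, 2002.

[7] L. Karp, I. H. Lee, and R. Mason. A global game with strategic substitutes and complements. *Games and Economic Behavior* 60:155–175, 2007.

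[8] S. Liu and F. Maccheroni. Quantal response equilibrium and rationalizability: Inside the black box. arXiv:2106.16081.

[9] S. Morris and H. S. Shin. Global games: Theory and applications. In *Advances in Economics and Econometrics: Eighth World Congress*, Vol. 1. Cambridge University Press, 2003.

[10] K. Nakashima. Multi-layered stationary solutions for a spatially inhomogeneous Allen–Cahn equation. *Journal of Differential Equations* 191:234–276, 2003.

[11] G. Pólya and G. Szegő. *Problems and Theorems in Analysis II*. Springer, 1976.

[12] M. Shadmehr and D. Bernhardt. Monotone and bounded interval equilibria in a coordination game with information aggregation. *Mathematical Social Sciences*, 2017.

[13] J. Weinstein and M. Yildiz. A structure theorem for rationalizability with application to robust predictions of refinements. *Econometrica* 75:365–400, 2007.
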